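\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cthm}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\title{K-injectivity and associated primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shaul recently proved that for complexes of injective modules over a commutative noetherian ring $A$, K-injectivity is detected by colocalization at the singular maximal ideals, and descends along faithfully flat central algebras. We give a short elementary proof of both theorems in their full generality. A failure of K-injectivity is witnessed by an acyclic complex whose terms are direct sums of copies of a single module $E(A/\p)$, and we find such a complex by choosing a maximal associated prime of a minimal complex. Beyond basic homological algebra, the proof needs only the existence of K-injective resolutions and the Matlis theory of injective modules.
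\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The purpose of this note is to give one elementary argument for two recent theorems on K-injective complexes. We begin with the theorem about localization.

A complex $J$ over a ring $A$ is K-injective, in the sense of Spaltenstein \cite{Spal}, when every chain map from an acyclic complex to $J$ is null-homotopic. Examples of Neeman \cite[Example 6.5]{Neeman96} and of Chen and Iyengar \cite[Proposition 2.7]{CI} show that localization can destroy this property, even when $A$ is commutative and noetherian. The colocalization functors $\Hom_A(S^{-1}A,-)$ do preserve it. For complexes of injectives, Positselski \cite[Example 3.9]{Pos} showed that the colocalizations along a finite cover by principal open sets also detect it. Over noetherian rings, the first main result of Shaul's paper \cite{Sh} replaces open sets by points:

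\begin{cthm}[Shaul]\label{cthm:loc}
For a complex $J$ of injective modules over a commutative noetherian ring $A$, these conditions are equivalent:
\begin{enumerate}
\item $J$ is K-injective over $A$;
\item $\Hom_A(A_{\p},J)$ is K-injective over $A_{\p}$ for every prime ideal $\p$;
\item $\Hom_A(A_{\m},J)$ is K-injective over $A_{\m}$ for every singular maximal ideal $\m$.
\end{enumerate}
\end{cthm}

Here $\m$ is called singular if $A_{\m}$ has infinite global dimension. The proof in \cite{Sh} takes place in the big singularity category $\KK_{\opn{ac}}(\opn{Inj} A)$. It uses a left adjoint to the inclusion $\KK(\opn{Inj} A) \to \KK(A)$, Krause's compact generation theorems \cite{Kr}, Stevenson's action of $\mathsf{D}(A)$ on the singularity category \cite{St2}, and the local-to-global principle for tensor actions \cite[Theorem 6.9]{St1}.

The second main result of \cite{Sh} concerns descent. It applies, for instance, to the completion of a noetherian local ring.

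\begin{cthm}[Shaul]\label{cthm:ff}
Suppose that $B$ is a faithfully flat central algebra, possibly noncommutative and non-noetherian, over a commutative noetherian ring $A$. A complex $J$ of injective $A$-modules is K-injective if and only if the complex of left $B$-modules $\Hom_A(B,J)$ is K-injective.
\end{cthm}

Its proof in \cite{Sh} is separate, and depends on two further theorems. One is the descent theorem for injective dimension of Christensen and Iyengar \cite[Corollary 3.1]{ChI}. The other says that $\Hom_A(F,T)$ is acyclic whenever $F$ is flat and $T$ is an acyclic complex of injectives \cite{Stovicek,Verasdanis}.

We use none of these tools. Both theorems will follow from Proposition \ref{prop:witness}: if $J$ is not K-injective, then $\Hom_{\KK(A)}(Y,J) \ne 0$ for some acyclic complex $Y$ whose terms are direct sums of copies of one module $E(A/\p)$. To find $Y$, take the shifted cone of a K-injective resolution of $J$, discard its contractible part, and pass to the $\p$-torsion subcomplex, where $\p$ is maximal among the primes that still occur. Theorem \ref{cthm:ff} then holds because $Y$ is a direct summand of $B \otimes_A Y$. Theorem \ref{cthm:loc} holds because $Y$ is a complex of injective $A_{\m}$-modules for any maximal ideal $\m \supseteq \p$.

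Several ingredients come from earlier work. The cone of a resolution, and the use of complexes of copies of $E(A/\p)$ as test objects, both appear in \cite{Sh}. Indeed, the statement of Proposition \ref{prop:witness} is in substance what is extracted there from the local-to-global principle. Minimal complexes of injectives are treated in \cite[Appendix B]{Kr}. Reading off support from their associated primes goes back to Foxby \cite{Foxby}; see \cite{CI} for the unbounded case. Torsion subcomplexes of acyclic complexes of injectives are used in a similar spirit by Stevenson \cite[Section 3]{St2} and by Iyengar and Krause \cite[Section 7]{IK}. Our splitting of $Y \to B \otimes_A Y$ adapts the argument, usually attributed to Auslander, that a pure extension of a complete local ring splits; see \cite[Lemma 1.2]{Fedder}. What this note adds is the direct construction of $Y$, and the observation that the same $Y$ proves the descent theorem.

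The note is arranged as follows. Section \ref{sec:prel} lists the classical facts we assume and constructs $Y$. Theorem \ref{cthm:ff} is proved in Section \ref{sec:FF} and Theorem \ref{cthm:loc} in Section \ref{sec:loc}. These last two sections are independent of each other.

\section{Preliminaries}\label{sec:prel}

Throughout, $A$ is a commutative noetherian ring, $\KK(A)$ is the homotopy category of unbounded complexes of $A$-modules, and $E(A/\p)$ is the injective hull of $A/\p$. We take three classical facts for granted. For the first see \cite[Proposition 3.11]{Spal}, and for the other two see \cite[Theorems 18.4--18.6]{Matsumura}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:res} Every complex of $A$-modules admits a quasi-isomorphism to a K-injective complex of injective modules.
\item\label{F:matlis} The injective $A$-modules are exactly the direct sums of modules $E(A/\q)$ with $\q$ prime. Each element of $E(A/\q)$ is killed by a power of $\q$, and each $a \in A \setminus \q$ acts bijectively on $E(A/\q)$.
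\item\label{F:end} The ring $\opn{End}_A(E(A/\p))$ is the completion of $A_{\p}$. In particular, it is commutative.
\end{enumerate}

Let $B$ be a central $A$-algebra and $J$ a complex of $A$-modules. For every complex $X$ of left $B$-modules, adjunction gives
\begin{equation}\label{eqn:adj}
\Hom_{\KK(B)}(X,\Hom_A(B,J)) \cong \Hom_{\KK(A)}(X,J).
\end{equation}
Hence $\Hom_A(B,J)$ is K-injective over $B$ exactly when $\Hom_{\KK(A)}(X,J) = 0$ for all acyclic complexes $X$ of left $B$-modules. In particular, this holds if $J$ is K-injective.

We need two known lemmas, whose short proofs we include. Call a complex $C$ \emph{trivial} if it is contractible and has injective terms. Contractibility means that the sequences of cocycles
\[
0 \to Z^n(C) \to C^n \to Z^{n+1}(C) \to 0
\]
are split exact. So $C$ is trivial if and only if it is acyclic and every $Z^n(C)$ is injective. Call a complex of injectives \emph{minimal} if it has no nonzero trivial subcomplex. The first lemma is a weak form of \cite[Proposition B.2]{Kr}.

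\begin{lem}\label{lem:minimal}
Every complex $T$ of injective $A$-modules is homotopy equivalent to a minimal one.
\end{lem}
\begin{proof}
Since $A$ is noetherian, Baer's criterion shows that the union of a chain of injective modules is injective. The union of a chain of trivial subcomplexes of $T$ is thus acyclic with injective cocycles, that is, trivial. By Zorn's lemma, $T$ has a maximal trivial subcomplex $C$.

For any subcomplex $D$ with $C \subseteq D \subseteq T$, the inclusion $C \subseteq D$ splits in each degree. As $C$ is contractible, $D \to D/C$ is a homotopy equivalence. In particular, $T/C$ is a complex of injectives homotopy equivalent to $T$. If $D/C$ is trivial, then $D$ is contractible with injective terms, so $D = C$. Thus $T/C$ is minimal.
\end{proof}

For an ideal $\fa$, let $\Gamma_{\fa}(M)$ be the submodule of elements of $M$ killed by a power of $\fa$. By \ref{F:matlis}, if $M$ is a direct sum of modules $E(A/\q)$, then $\Gamma_{\fa}(M)$ is the sum of those summands for which $\fa \subseteq \q$. For the second lemma, compare \cite[Section 3]{St2}.

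\begin{lem}\label{lem:torsion}
If $T$ is an acyclic complex of injective $A$-modules, then so is $\Gamma_{\fa}(T)$, for every ideal $\fa$.
\end{lem}
\begin{proof}
We have $\Gamma_{(a_1,\dots,a_r)} = \Gamma_{(a_1)} \circ \dots \circ \Gamma_{(a_r)}$, so we may assume that $\fa = (a)$. The terms of $\Gamma_{(a)}(T)$ are summands of those of $T$, hence injective. By \ref{F:matlis}, inverting $a$ kills the summands $E(A/\q)$ with $a \in \q$ and leaves the others unchanged. The sequence of complexes
\[
0 \to \Gamma_{(a)}(T) \to T \to T[a^{-1}] \to 0
\]
is therefore exact. Both $T$ and $T[a^{-1}]$ are acyclic, so $\Gamma_{(a)}(T)$ is acyclic.
\end{proof}

We can now construct the complex on which both theorems rest.

\begin{prop}\label{prop:witness}
Let $J$ be a complex of injective $A$-modules which is not K-injective. Then there are a prime ideal $\p$ and an acyclic complex $Y$, each of whose terms is a direct sum of copies of $E(A/\p)$, such that $\Hom_{\KK(A)}(Y,J) \ne 0$.
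\end{prop}
\begin{proof}
Choose a quasi-isomorphism $J \to I$ as in \ref{F:res}. Its shifted cone $T$ is an acyclic complex of injectives, and there is a distinguished triangle
\[
T \to J \to I \to T[1]
\]
in $\KK(A)$. By Lemma \ref{lem:minimal}, we may replace $T$ by a homotopy equivalent minimal complex. We have $T \ne 0$, since otherwise $J$ would be isomorphic in $\KK(A)$ to the K-injective complex $I$.

Decompose each $T^n$ as in \ref{F:matlis}, and consider the nonempty set of primes $\q$ such that $E(A/\q)$ occurs in some $T^n$. Since $A$ is noetherian, this set has a maximal element $\p$. Put
\[
Y = \Gamma_{\p}(T) \subseteq T.
\]
By the choice of $\p$, the complex $Y$ is nonzero and its terms are direct sums of copies of $E(A/\p)$. It is acyclic by Lemma \ref{lem:torsion}. It is not contractible, because $T$ is minimal.

Since $Y$ is acyclic and $I$ is K-injective, $\Hom_{\KK(A)}(Y,I[n]) = 0$ for all $n$. Moreover, every $A$-linear map $Y^i \to T^j$ has $\p$-torsion image, and so lands in $Y^j$. Hence the complexes $\Hom_A(Y,T)$ and $\Hom_A(Y,Y)$ are equal. Together with the triangle, these two remarks give
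\[
\Hom_{\KK(A)}(Y,J) \cong \Hom_{\KK(A)}(Y,T) = \Hom_{\KK(A)}(Y,Y) \ne 0. \qedhere
\]
\end{proof}

\section{Faithfully flat descent}\label{sec:FF}

To prove Theorem \ref{cthm:ff}, it remains to see that the complex $Y$ splits off from its base change.

\begin{lem}\label{lem:split}
Let $B$ be a faithfully flat central $A$-algebra, let $\p$ be a prime ideal of $A$, and let $Y$ be a complex whose terms are direct sums of copies of $E = E(A/\p)$. Then $Y$ is a direct summand of $B \otimes_A Y$ as a complex of $A$-modules.
\end{lem}
\begin{proof}
Consider the map $E \to B \otimes_A E$, $e \mapsto 1 \otimes e$. After applying $B \otimes_A -$ it has a left inverse, given by multiplication in $B$. By faithful flatness it is therefore injective. As $E$ is an injective module, this map has an $A$-linear retraction $r \colon B \otimes_A E \to E$.

For each $b \in B$, the map $e \mapsto r(b \otimes e)$ is an $A$-linear endomorphism of $E$. By \ref{F:end} it commutes with every other endomorphism. In other words,
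\begin{equation}\label{eqn:commute}
r \circ (1_B \otimes f) = f \circ r \quad \text{for all } f \in \opn{End}_A(E).
\end{equation}

Fix a decomposition of each $Y^n$ into copies of $E$, and define $\rho^n \colon B \otimes_A Y^n \to Y^n$ by applying $r$ to each copy. Then $\rho^n(1 \otimes y) = y$. The equality
\[
\rho^{n+1} \circ (1_B \otimes d^n_Y) = d^n_Y \circ \rho^n
\]
can be checked after restricting to one summand $B \otimes_A E$ of the source and projecting to one summand $E$ of the target. There it is \eqref{eqn:commute}, with $f$ the corresponding matrix entry of $d^n_Y$. So $\rho$ is a chain map, and it is a retraction of $Y \to B \otimes_A Y$.
\end{proof}

The following is Theorem \ref{cthm:ff}.

\begin{thm}\label{thm:ff}
Let $B$ be a faithfully flat central algebra over the commutative noetherian ring $A$. A complex $J$ of injective $A$-modules is K-injective if and only if the complex of left $B$-modules $\Hom_A(B,J)$ is K-injective.
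\end{thm}
\begin{proof}
If $J$ is K-injective, then so is $\Hom_A(B,J)$, by \eqref{eqn:adj}. Suppose that $J$ is not K-injective, and take $Y$ as in Proposition \ref{prop:witness}. By flatness, $B \otimes_A Y$ is an acyclic complex of left $B$-modules. By Lemma \ref{lem:split}, the group $\Hom_{\KK(A)}(B \otimes_A Y,J)$ has the nonzero direct summand $\Hom_{\KK(A)}(Y,J)$. So \eqref{eqn:adj} shows that $\Hom_A(B,J)$ is not K-injective over $B$.
\end{proof}

\section{Local detection of K-injectivity}\label{sec:loc}

We end with Theorem \ref{cthm:loc}, which follows directly from Proposition \ref{prop:witness}.

\begin{thm}\label{thm:loc}
For a complex $J$ of injective modules over the commutative noetherian ring $A$, these conditions are equivalent:
\begin{enumerate}
\item $J$ is K-injective over $A$;
\item $\Hom_A(A_{\p},J)$ is K-injective over $A_{\p}$ for every prime ideal $\p$;
\item $\Hom_A(A_{\m},J)$ is K-injective over $A_{\m}$ for every singular maximal ideal $\m$.
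\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eqn:adj}, (1) implies (2), and (3) is a special case of (2). Suppose that (1) fails. Take $\p$ and $Y$ as in Proposition \ref{prop:witness}, and choose a maximal ideal $\m \supseteq \p$. By \ref{F:matlis}, the elements of $A \setminus \m$ act bijectively on $Y$, so $Y$ is an acyclic complex of $A_{\m}$-modules. Since $\Hom_{\KK(A)}(Y,J) \ne 0$, it follows from \eqref{eqn:adj} that $\Hom_A(A_{\m},J)$ is not K-injective over $A_{\m}$.

It remains to show that $\m$ is singular. Each $Y^n \cong \Hom_A(A_{\m},Y^n)$ is injective over $A_{\m}$. If $A_{\m}$ had finite global dimension $g$, dimension shifting would give
\[
\opn{Ext}^1_{A_{\m}}(-,Z^n(Y)) \cong \opn{Ext}^{g+1}_{A_{\m}}(-,Z^{n-g}(Y)) = 0
\]
for all $n$. The acyclic complex $Y$ would then have injective cocycles, and so be contractible. This contradicts $\Hom_{\KK(A)}(Y,J) \ne 0$. Thus $\m$ is singular, and (3) fails.
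\end{proof}

\begin{thebibliography}{99}

\bibitem{CI}
X.-W. Chen and S.~B. Iyengar.
Support and injective resolutions of complexes over commutative rings.
\emph{Homology Homotopy Appl.}, 12(1):39--44, 2010.

\bibitem{ChI}
L.~W. Christensen and S.~B. Iyengar.
Tests for injectivity of modules over commutative rings.
\emph{Collect. Math.}, 68(2):243--250, 2017.

\bibitem{Fedder}
R.~Fedder.
$F$-purity and rational singularity.
\emph{Trans. Amer. Math. Soc.}, 278(2):461--480, 1983.

\bibitem{Foxby}
H.-B. Foxby.
Bounded complexes of flat modules.
\emph{J. Pure Appl. Algebra}, 15:149--172, 1979.

\bibitem{IK}
S.~B. Iyengar and H.~Krause.
The Nakayama functor and its completion for Gorenstein algebras.
arXiv:2010.05676, 2020.

\bibitem{Kr}
H.~Krause.
The stable derived category of a Noetherian scheme.
\emph{Compos. Math.}, 141(5):1128--1162, 2005.

\bibitem{Matsumura}
H.~Matsumura.
\emph{Commutative ring theory}.
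Cambridge Studies in Advanced Mathematics 8. Cambridge University Press, 1989.

\bibitem{Neeman96}
A.~Neeman.
The Grothendieck duality theorem via Bousfield's techniques and Brown representability.
\emph{J. Amer. Math. Soc.}, 9(1):205--236, 1996.

\bibitem{Pos}
L.~Positselski.
Local, colocal, and antilocal properties of modules and complexes over commutative rings.
\emph{J. Algebra}, 646:100--155, 2024.

\bibitem{Sh}
L.~Shaul.
K-injective complexes in commutative algebra.
arXiv:2610.05884, 2026.

\bibitem{Spal}
N.~Spaltenstein.
Resolutions of unbounded complexes.
\emph{Compositio Math.}, 65(2):121--154, 1988.

\bibitem{St1}
G.~Stevenson.
Support theory via actions of tensor triangulated categories.
\emph{J. Reine Angew. Math.}, 681:219--254, 2013.

\bibitem{St2}
G.~Stevenson.
Subcategories of singularity categories via tensor actions.
\emph{Compos. Math.}, 150(2):229--272, 2014.

\bibitem{Stovicek}
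J.~\v{S}\v{t}ov\'{\i}\v{c}ek.
On purity and applications to coderived and singularity categories.
arXiv:1412.1615, 2014.

\bibitem{Verasdanis}
C.~Verasdanis.
Colocalizing subcategories of singularity categories.
\emph{J. Algebra}, 662:608--624, 2025.

\end{thebibliography}

\end{document}
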